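# The Complexity of Randomized Equilibria in Mean-payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the threshold problem for Nash equilibria (NEs) and subgame-perfect equilibria (SPEs) in turn-based mean-payoff games, when the players may randomize and use unbounded memory. For NEs, that problem was known to be undecidable with fourteen players. We show that with two players it is polynomial-time equivalent to solving zero-sum mean-payoff games, and that with three it is undecidable. For SPEs, we show that it is in **NP** with two players, and undecidable with four.

## 1 Introduction

Games played on graphs model systems whose components pursue their own objectives. A behavior of such a system is stable when it is a *Nash equilibrium* (NE): no player gains by changing strategy alone. A *subgame-perfect equilibrium* (SPE) must have that property after every history, which rules out punishments that the punisher would rather not carry out. For both notions, the basic algorithmic question is the *threshold problem*: is there an equilibrium whose payoffs lie between given bounds?

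In this paper, we study that question in mean-payoff games. For pure strategies, it is **NP**-complete, both for NEs [12] and for SPEs [3]. Randomization changes the picture even when the graph has no chance vertices, because a player who is indifferent between two continuations can draw lots, and thereby adjust the payoffs of the others. Ummels and Wojtczak [12] proved in 2011 that the problem for NEs then becomes undecidable, with fourteen players. To our knowledge, decidability with unrestricted strategies has remained open even for two players, for NEs as well as for SPEs. We settle the two-player case for both notions, and we find the exact number of players at which the problem for NEs becomes undecidable.

**Contributions.** Our results are the following.

| Players | Randomized NEs | Randomized SPEs |
|---|---|---|
| 2 | equivalent to zero-sum mean-payoff games (Theorem 5) | in **NP** (Theorem 4) |
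| 3 | undecidable (Theorem 1) | left open |
| 4 or more | undecidable (Theorem 1) | undecidable (Theorem 1) |

We start from the method that Brice, Raskin and van den Bogaard [3] designed for pure SPEs. They summarize an equilibrium by a *requirement*, which assigns to each vertex the least payoff its owner will accept. They certify a requirement with one punishment per vertex, in which a cycle is repeated more and more often. Finally, they observe that the correct requirements form a finite union of polyhedra with small coefficients, so that one can be guessed instead of being computed by an iteration that may not terminate.

Two obstacles arise with randomization. First, an outcome is no longer a play but an infinite tree of lotteries, whose steps may be arbitrarily small. We show that with two players, any such tree can be replaced by a finite graph of lotteries of polynomial size, which we call a *plan* (Theorem 2). Second, a punishment may itself rely on lotteries. We show that one new kind of punishment is enough: a path that ends with a lottery changing the deviator's expected payoff (Theorem 3). The resulting witnesses are described by linear inequalities, in which no probability of a lottery appears.

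We do not prove **NP**-hardness for two-player SPEs, and we do not consider simultaneous moves or chance vertices.

**Related works.** Requirements, and the negotiation between a Prover and a Challenger, were introduced in [2]. Punishing cycles and the polyhedral argument come from [3]. Both papers deal with pure strategies. Ummels and Wojtczak obtain algorithms by restricting strategies to be pure or stationary [12], and they also prove undecidability for games with chance vertices [13]. Kuipers et al. [7] use randomization to prove the existence of approximate SPEs in recursive games, without constraints on the payoffs.

In a two-player equilibrium, the expected payoffs form a *bi-martingale* in the sense of Aumann and Hart [1]. Grids have been used by Matoušek and Plecháč [9] to compute separately convex hulls of finite sets, and by Littman et al. [8] to compute optimal randomized equilibria in two-player finite trees. Theorem 2 builds on that idea. It must also handle cycles in the graph, and polygons of possible payoffs whose slanted edges fit no finite grid.

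Our undecidability proof encodes counters by powers, as in [12, 13]. It controls sums of sets by intersections, a technique of Jeż and Okhotin [6].

**Structure of the paper.** Section 2 gives the background. Section 3 defines requirements and plans, and Section 4 bounds the size of plans. Section 5 characterizes SPEs by finite witnesses. Section 6 derives the algorithms. The undecidability proof is in Appendix A.

## 2 Background

**Games, strategies, equilibria.**

**Definition 1 (Mean-payoff game).** A *game* consists of a finite set of players, a finite directed graph $(V,E)$, a partition $(V_i)_i$ of $V$ among the players, an initial vertex $v_0$, and reward functions $r_i:E\to\mathbb Q$, written in binary. Every vertex has a successor and is reachable from $v_0$. A *play* is an infinite path, and a *history* is a finite path from $v_0$. The *payoff* of player $i$ in a play $\rho$ is
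$$\mu_i(\rho)=\liminf_{n\to\infty}\frac1n\sum_{k<n}r_i(\rho_k\rho_{k+1}).$$

We write $R$ for the largest absolute value of a reward, and $\mathrm{last}(h)$ for the last vertex of a history $h$. A *terminal* is a vertex whose only outgoing edge is a loop. Its payoff is the reward vector of that loop.

**Definition 2 (Strategy).** A *strategy* of player $i$ maps each history ending in $V_i$ to a probability distribution over the successors of its last vertex. A *profile* consists of one strategy per player.

Given a profile, we write $z(h)$ for the expected payoff vector when the game continues from the history $h$. The *payoff of the profile* is $z(v_0)$. A successor is *used* after $h$ if it is chosen with positive probability. An extension of $h$ is *on the path from $h$* if all its additional moves are used.

**Definition 3 (NE, SPE).** A profile is an *NE* if no player $i$ can increase $z_i(v_0)$ by changing only their own strategy. It is an *SPE* if the same holds for $z_i(h)$, for every history $h$.

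We will use two standard facts.

* **(P1)** The vector $z(h)$ is the weighted average of the vectors $z(hw)$, for $w$ used. From any history, $z(\rho_{\le n})$ converges almost surely to $\mu(\rho)$, by Lévy's zero-one law.
* **(P2)** Let $h$ end in $V_i$. Assume that the profile is an SPE, or that it is an NE and $h$ is on the path from $v_0$. Then $z_i(hw)\le z_i(h)$ for every successor $w$, with equality if $w$ is used.

**Definition 4 (Threshold problems).** Given a game and rational vectors $\bar x,\bar y$, the *NE* (resp. *SPE*) *threshold problem* asks whether some NE (resp. SPE) satisfies $\bar x\le z(v_0)\le\bar y$.

**Theorem 1 (App. A).** *The NE threshold problem is undecidable for three players. The SPE threshold problem is undecidable for four players.*

Outside Appendix A, there are two players. When one is called $i$, the other is called $j$.

**Set of possible payoffs.** Let $C\subseteq V$ induce a strongly connected subgraph with at least one edge. Let $K(C)$ be the convex hull of the mean reward vectors of its simple cycles, and let $D(C)$ be the set of payoffs of the plays that stay in $C$.

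**Lemma 1 ([4]).** *The set $D(C)$ consists of the coordinatewise minima of the nonempty finite subsets of $K(C)$.*

In dimension two, this means that $z\in D(C)$ if and only if there are $p,q\in K(C)$ with $z_1=p_1\le q_1$ and $z_2=q_2\le p_2$. Moreover, $K(C)$ is a linear image of the polytope of nonnegative circulations of total mass $1$ in $C$. Hence $D(C)$ is a compact convex polygon, and membership in it is expressed by a linear system of polynomial size.

**Two-player zero-sum games.** In a finite zero-sum mean-payoff game, both players have positional strategies that are optimal from every vertex [5]. Computing the values reduces in polynomial time to comparing values with thresholds, which is in $\mathbf{NP}\cap\mathbf{coNP}$ [14]. We need the following classical consequence of [5].

**Lemma 2.** *Let $W$ be a finite set. For each $w\in W$, let $\mathcal D_w$ be a finite family of finite subsets of $\mathbb R\times W$. The families and the subsets may be empty. Then one of the following holds.*

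1. *There is $f:W\to\mathbb R$ such that, for every $w$, some $D\in\mathcal D_w$ satisfies $c+f(v)\le f(w)$ for all $(c,v)\in D$.*
2. *There are a nonempty set $T\subseteq W$, a function $f:T\to\mathbb R$ and $\gamma>0$ such that, for all $w\in T$ and $D\in\mathcal D_w$, some $(c,v)\in D$ satisfies $v\in T$ and $c+f(v)\ge f(w)+\gamma$.*

*Proof.* Consider the following game. From $w$, Prover picks $D\in\mathcal D_w$, Challenger picks $(c,v)\in D$, and the game continues from $v$. A player who cannot move loses. Prover wins an infinite play if the mean of the weights $c$ is at most $0$.

If Prover wins from everywhere, her positional strategy leaves no positive cycle. We then let $f(w)$ be the largest weight of a path from $w$ under that strategy. Otherwise, let $T$ be Challenger's winning region. His positional strategy stays in $T$ and leaves only positive cycles, which remain positive when a small $\gamma>0$ is subtracted from every weight. We then let $f(w)$ be the least modified weight of a path from $w$. ∎

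## 3 Requirements and plans

**Requirements.**

**Definition 5 (Requirement, consistency).** A *requirement* is a function $\lambda:V\to\mathbb R$. A vertex $v\in V_i$ *accepts* a point $p\in\mathbb R^2$ if $p_i\ge\lambda(v)$.

A play is *$\lambda$-consistent* if all its vertices accept its payoff. We write $L(v)$ for the set of payoffs of the $\lambda$-consistent plays from $v$.

A profile is *$\lambda$-consistent from $h_0$* if, for every $h$ on the path from $h_0$, the vertex $\mathrm{last}(h)$ accepts $z(h)$, and its owner $i$ has $z_i(hw)=z_i(h)$ for every used successor $w$.

Let $V_p$ be the set of vertices that accept $p$. As $p$ varies, there are at most $(|V|+1)^2$ such sets. Let $U$ be one of them, and let $C$ be a strongly connected component, containing an edge, of the subgraph induced by $U$. The corresponding *tile* is
$$P(U,C)=\{q\in D(C)\mid\text{every vertex of $U$ accepts $q$}\}.$$
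Thus, there are polynomially many tiles, and each is a compact convex polygon, possibly empty.

**Lemma 3.** *If $C$ is reachable from $v$ within $U$, then $P(U,C)\subseteq L(v)$. Every $p\in L(v)$ belongs to such a tile with $U=V_p$.*

*Proof.* Payoffs do not depend on finite prefixes, which gives the inclusion. A $\lambda$-consistent play with payoff $p$ stays in $V_p$, and eventually in one of its strongly connected components. ∎

**Plans.** A plan is a finite description of a randomized outcome.

**Definition 6 (Plan).** A *$\lambda$-plan* is a finite set of *nodes*. Each node has a label $(v,p)\in V\times\mathbb R^2$, and is of one of two kinds.

* A *leaf* satisfies $p\in L(v)$.
* A *split of player $i$* comes with a path from $v$ to some $u\in V_i$, all of whose vertices accept $p$. It also comes with a *lower child* labelled $(w^-,p^-)$ and an *upper child* labelled $(w^+,p^+)$. The vertices $w^-$ and $w^+$ are distinct successors of $u$, and
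$$p^-_i=p_i=p^+_i,\qquad p^-_j<p_j<p^+_j.$$

The plan is *proper* if the upper child of a split of player $i$ is never a split of player $i$.

The paths can always be taken simple. To *execute* a leaf, the players follow a $\lambda$-consistent play with payoff $p$. To execute a split, they follow its path. Player $i$ then draws $w^-$ or $w^+$, with the probabilities that make $p$ the average of $p^-$ and $p^+$, and the corresponding child is executed. The point $p$ of the current node is called the *announced point*.

**Example 1.** Consider a cycle $u_1u_2u_3u_4$ whose edges have rewards $(-5,-5)$. Player 1 owns $u_1,u_3$, and player 2 owns $u_2,u_4$. These four vertices also have edges to terminals with payoffs $(-1,3)$, $(-3,-1)$, $(1,-3)$ and $(3,1)$, respectively.

Leaving the cycle with probability $1/2$ at every vertex is an SPE. Its expected payoffs from $u_1,\dots,u_4$ are $(-1,1)$, $(-1,-1)$, $(1,-1)$ and $(1,1)$. It is described by a plan with four leaves and a cycle of four splits. That cycle is necessary: no two of the five possible payoffs of plays share a coordinate, so no split can have two leaves as children. A configuration of this shape already appears in [1].

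**Lemma 4.** *Every plan can be made proper by changing upper children and at most doubling the number of nodes. In a proper plan, along any infinite sequence of nodes each of which is a child of the previous one, both coordinates of the announced point change infinitely often.*

*Proof.* Let $n$ be a split of player $i$, whose upper child has vertex $w^+$. Follow upper children as long as they are splits of player $i$. Coordinate $j$ strictly increases, so we reach a node $n^*$, labelled $(w^*,p^*)$, that is a leaf or a split of player $j$.

The nodes traversed provide a path from $w^+$ to $w^*$. Its vertices accept $p^*$, since acceptance is upward closed. Create a copy of $n^*$ labelled $(w^+,p^*)$, by prepending that path, and make it the upper child of $n$. Do so for all splits simultaneously, giving each copy the new children of the node it copies. The resulting plan is proper.

Now, assume that coordinate $i$ is eventually constant along an infinite sequence of nodes. All late nodes are then splits of player $i$, and are therefore reached as lower children. Coordinate $j$ decreases strictly forever, which is impossible in a finite plan. ∎

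## 4 Size of plans

In this section, we fix a requirement $\lambda$, and we replace $\lambda$-consistent profiles by small plans.

**Grids and cells.**

**Definition 7 (Grid).** A *grid* is a finite set $X_1\times X_2\subseteq\mathbb R^2$ such that each $X_i$ contains the numbers $\pm(R+1)$, the values of $\lambda$ on $V_i$, and the minimum and maximum of coordinate $i$ on every nonempty tile.

A grid value $g_i\in X_i$ is *adjacent* to a number $t$ if no other element of $X_i$ lies in the closed interval between them. In that case, let $I(g_i,t)$ be $\{g_i\}$ if $t=g_i$. Otherwise, let it be the interval from $g_i$, included, to the next grid value on the side of $t$, excluded.

A grid point $g$ is adjacent to a point $p$ if this holds in both coordinates. Their *cell* is then $I(g_1,p_1)\times I(g_2,p_2)$. The choice of the grid values gives two properties.

* **(G1)** A vertex that accepts $p$ accepts every point of the cell.
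* **(G2)** If a tile contains a point whose coordinate $i$ lies in $I(g_i,t)$, then it contains a point whose coordinate $i$ equals $g_i$.

For (G2), observe that the projection of a tile on an axis is an interval whose endpoints are grid values.

**Rounding a profile.** Fix a grid, and a profile that is $\lambda$-consistent from $h_0$. A *pair* $(h,g)$ consists of a history $h$ on the path from $h_0$ and a grid point $g$ adjacent to $z(h)$. We write $\mathrm{cell}(h,g)$ for their cell. The pair is *settled* if that cell meets $L(\mathrm{last}(h))$.

**Theorem 2.** *Let $\mathcal U$ be the set of all $(\mathrm{last}(h),g)$ such that $(h,g)$ is an unsettled pair. Each element of $\mathcal U$ labels a split, each child of which is a leaf or is labelled by an element of $\mathcal U$. In particular, the elements of $\mathcal U$ label nodes of a plan with at most $3|V||X_1||X_2|$ nodes.*

*Proof.* Let $(h,g)$ be unsettled. A history $h'$ ending in $V_i$ is a *crossing* if it has two used successors $w^-,w^+$ with$$z_j(h'w^-)<g_j<z_j(h'w^+).$$
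An extension $h'$ on the path from $h$ is *regular* if $g$ is adjacent to $z(h'')$ for all $h''$ from $h$ to $h'$ inclusive, and none of those histories before $h'$ is a crossing.

At a history of $V_i$ that is not a crossing, coordinate $i$ does not move, and all the used successors lie weakly on one side of $g_j$. Their average lies on that side too, and it equals $g_j$ only if they all do. Therefore, the cells $\mathrm{cell}(h',g)$ are nested decreasingly along regular extensions. By (G1), if $h'$ is regular, every vertex visited from $h$ to $h'$ accepts every point of $\mathrm{cell}(h',g)$.

*Step 1: some regular extension is a crossing.* Assume the contrary. For $k=1,2$, let $\varphi_k$ be the function that equals $1$ at $g_k$, vanishes at the other elements of $X_k$, and is affine between consecutive elements. It is convex on each side of $g_k$. The product $\varphi(p)=\varphi_1(p_1)\varphi_2(p_2)$ is positive exactly when $g$ is adjacent to $p$.

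Follow the profile from $h$, and stop the process $\varphi(z(\cdot))$ when it first vanishes. Before that time, each step moves at most one coordinate, and keeps it on one side of $g$. By Jensen's inequality, the stopped process is a bounded submartingale. It starts from a positive value, so its limit is positive with positive probability.

By (P1), there is thus a play $\rho$ extending $h$, all of whose prefixes from $h$ on are regular, along which $z$ converges to $\mu(\rho)$, and such that $\varphi(\mu(\rho))>0$. The point $\mu(\rho)$ lies in the closure of each of the nested cells, and $g$ is adjacent to it. Hence it lies in each of those cells, and all the vertices visited from $h$ on accept it. So $(h,g)$ is settled, a contradiction.

*Step 2: construction of the split.* Let $h'$ be a regular crossing, ending in $V_i$, with successors $w^-,w^+$ as above. The path from $\mathrm{last}(h)$ to $\mathrm{last}(h')$ accepts $g$, and we take it as the path of the split. We construct the lower child. The upper child is obtained symmetrically.

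Let $g^-_i=g_i$, and let $g^-_j$ be the largest grid value at most $z_j(h'w^-)$. Then $(h'w^-,g^-)$ is a pair, and every point of its cell has coordinate $j$ strictly below $g_j$. If that pair is unsettled, we take $(w^-,g^-)$ as the lower child.

Otherwise, by Lemma 3, some tile $P\subseteq L(w^-)$ contains a point $p$ of that cell. Since $z_i(h'w^-)=z_i(h')$, we have $p_i\in I(g_i,z_i(h'))$. By (G2), the tile $P$ also contains a point $q$ with $q_i=g_i$. If $q_j<g_j$, we take the leaf $(w^-,q)$ as the lower child.

The remaining case, $q_j\ge g_j$, is impossible. Indeed, the segment $[p,q]\subseteq P$ would then contain a point $s$ with $s_j=g_j$ and $s_i\in I(g_i,z_i(h'))$. That point belongs to $\mathrm{cell}(h',g)$, so all the vertices from $h$ to $h'$ accept it. As $s\in L(w^-)$, we would get $s\in L(\mathrm{last}(h))\cap\mathrm{cell}(h,g)$, and $(h,g)$ would be settled.

Choosing one split for each element of $\mathcal U$, with at most two leaves each, gives the plan. ∎

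**Corollary 1.** *There is a bound $N$, polynomial in $|V|$, for which the following holds. Let a profile be $\lambda$-consistent from $h$, and let $v=\mathrm{last}(h)$.*

1. *Some plan with at most $N$ nodes has a node labelled $(v,z(h))$.*
2. *For each player $i$ and each $\ell\in[-R,R]$, there is a number $\ell^+>\ell$, depending only on the game, $\lambda$, $i$ and $\ell$, with two properties.*
   * *No value of $\lambda$ on $V_i$ lies in $(\ell,\ell^+)$.*
   * *If $\ell\le z_i(h)<\ell^+$, then some plan with at most $N$ nodes has a node $(v,q)$ such that $q_i=\ell$ and every vertex accepting $z(h)$ accepts $q$.*

*Proof.* For (1), take the smallest grid containing $g=z(h)$. The cell of $(h,g)$ is $\{g\}$. If the pair is settled, one leaf suffices. Otherwise, Theorem 2 applies.

For (2), take the smallest grid with $\ell\in X_i$, and let $\ell^+$ be the next element of $X_i$. Let $g$ be obtained by rounding $z(h)$ down, so that $g_i=\ell$. If $(h,g)$ is unsettled, take $q=g$, by Theorem 2 and (G1).

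Otherwise, let $p\in L(v)\cap\mathrm{cell}(h,g)$. Lemma 3 gives a tile $P(V_p,C)\subseteq L(v)$ containing $p$, and (G2) gives a point $q$ of that tile with $q_i=\ell$. A vertex that accepts $z(h)$ belongs to $V_p$ by (G1), and thus accepts $q$. ∎

## 5 Negotiation with lotteries

A plan says what happens as long as the players follow it. In an SPE, a player who leaves the plan must be punished, the punishment must be stable too, and leaving infinitely often must not pay. We now give a finite certificate for these properties.

**Proposals and witnesses.** A *system of levels* is a pair of functions $\ell_1,\ell_2:V\to\mathbb R$ such that $\ell_i(w)\le\ell_i(v)$ whenever $v\in V_i$ and $vw\in E$. The number $\ell_i(w)$ is the payoff to which player $i$ can be held from $w$. A system of levels defines a requirement, by $\lambda(v)=\ell_i(v)$ for $v\in V_i$.

**Definition 8 (Proposal).** Let $\ell=\ell_i(w)$. A *proposal against $i$ from $w$* consists of a simple path $\pi=\pi_0\dots\pi_k$ with $\pi_0=w$, and a node of a $\lambda$-plan. The point $p$ of that node must satisfy $p_i=\ell$, and be accepted by all the vertices of $\pi$. Moreover, one of the following must hold.

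* *Loop proposal.* An edge $\pi_k\pi_m$ closes a cycle whose mean reward for player $i$ is at most $\ell$, and the node is labelled $(\pi_m,p)$.
* *Lottery proposal.* The node is a split of player $j$, labelled $(\pi_k,p)$, whose path is the single vertex $\pi_k$.

The *cost* of a path is the sum of $r_i(e)-\ell$ over its edges. A *challenge* to the proposal is a path $\pi_0\dots\pi_tv$ with $t\le k$, $\pi_t\in V_i$ and $\ell_i(v)=\ell$. The vertex $v$ is its *target*.

Loop proposals are the counterpart of the punishment families of [3]. Lottery proposals have no counterpart with pure strategies.

**Definition 9 (Witness).** A *witness* for a point $p$ consists of:

* a system of levels, with its requirement $\lambda$;
* two *potentials* $f_1,f_2:V\to\mathbb R$;
* a proper $\lambda$-plan, with a node labelled $(v_0,p)$;
* for each $i$ and $w$, a proposal against $i$ from $w$ whose node belongs to that plan, such that every challenge, with cost $c$ and target $v$, satisfies
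$$c+f_i(v)\le f_i(w).\tag{1}$$

**Link with SPEs.**

**Theorem 3.** *A point is the payoff of an SPE if and only if it has a witness. In that case, it has a witness whose plan has polynomially many nodes.*

*Proof.* **First direction: from a witness to an SPE.**

The players start by executing the node $(v_0,p)$. A *refusal* is a move to which the current execution gives probability zero. When player $i$ refuses by moving to $w$, at time $n$, the players switch to the proposal against $i$ from $w$. They follow its path. In a loop proposal, they then close the cycle and go around it $n^2$ more times. Finally, they execute the node of the proposal. From the refusal until that node is reached, the announced point is the point of that node. This defines a profile after every history.

Without refusals, the announced point is a martingale with finitely many values. It is therefore almost surely eventually constant, and by Lemma 4 a leaf is reached. Consequently, the point announced after any history $h$ equals $z(h)$. In particular, the payoff of the profile is $p$.

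Now fix a history, and let player $i$ play any strategy from there. The announced coordinate $z_i$ is a supermartingale, for three reasons:

* the lotteries of player $j$ preserve it in expectation;
* the moves of player $i$ that are not refusals leave it unchanged;
* a refusal from $v$ to $w$ replaces $z_i\ge\lambda(v)=\ell_i(v)$ by $\ell_i(w)\le\ell_i(v)$.

As it has finitely many values, it is almost surely eventually equal to some constant $\ell$. It suffices to show that $\mu_i\le\ell$ on every such play. Then, the expected payoff of player $i$ is at most the initially announced one.

If there are finitely many refusals, the play eventually executes the plan. By Lemma 4 it reaches a leaf, and $\mu_i=\ell$.

Assume that there are infinitely many refusals. From some time on, they all lead to vertices of level $\ell$, and no lottery of player $j$ is drawn, since it would change $z_i$. In particular, every late lottery proposal is refused before the end of its path. Two cases remain.

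* *Infinitely many loop proposals complete their repetitions.* Such a proposal, started at time $n$, repeats $n^2$ times a cycle of cost at most $0$. At the end of those repetitions, the average reward of player $i$ is at most $\ell+O(1/n)$. Hence $\mu_i\le\ell$.
* *Otherwise,* the segment between two late consecutive refusals, from $w$ to $v$, is a challenge into which copies of a cycle of cost at most $0$ may have been inserted. By (1), its cost is at most $f_i(w)-f_i(v)$. These bounds telescope, so the total cost is bounded above at the times of refusals. Hence $\mu_i\le\ell$ again.

**Second direction: from an SPE to a small witness.**

Fix an SPE, and define
$$\ell_i(w)=\inf\{z_i(h)\mid \mathrm{last}(h)=w\}.$$
By (P2), this is a system of levels, and the SPE is $\lambda$-consistent from every history. Corollary 1 thus applies at every history. Call a proposal *small* if its node belongs to a plan with at most $2N+1$ nodes.

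Fix a player $i$ and a value $\ell$ of $\ell_i$, and let $W=\ell_i^{-1}(\ell)$. Each small proposal against $i$ from $w\in W$ defines a set of pairs (cost, target), one for each challenge. Let $\mathcal D_w$ be the family of those sets. It is finite, since such a set depends only on the path of the proposal.

We show below that alternative 2 of Lemma 2 is impossible. Alternative 1, applied to each player and each level, then provides potentials and small proposals that satisfy (1). We take the union of their $2|V|$ plans and of a plan for $(v_0,z(v_0))$, and we make it proper by Lemma 4. This gives the desired witness.

Assume, then, that $T$, $f$ and $\gamma$ satisfy alternative 2. Call a path from $w\in T$ *profitable* if its last edge leaves a vertex of $V_i$, it ends in some $v\in T$, and its cost $c$ satisfies $c+f(v)\ge f(w)+\gamma$. Every small proposal from $T$ has a profitable challenge.

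Let $\ell^+$ be given by Corollary 1, and let $0<\delta<\ell^+-\ell$. Choose a history $h_0$ ending in $T$ with $z_i(h_0)<\ell+\delta$. We define a deviation of player $i$ from $h_0$. In what follows, $z$ always refers to the original SPE.

The deviation is *abandoned* as soon as the current history $h$ satisfies $z_i(h)\ge\ell^+$, and player $i$ then plays arbitrarily. Until then, player $i$ maintains a simple path $\pi$ from a vertex of $T$ to $\mathrm{last}(h)$, with the following invariant:

* $\ell\le z_i(h)<\ell^+$;
* all the vertices of $\pi$ accept $z(h)$;
* no prefix of $\pi$ other than $\pi$ itself can be extended by one edge into a profitable path.

Initially, $\pi$ is the single vertex $\mathrm{last}(h_0)$. Let $u$ be the current vertex, and let $v$ denote the next one.

* **(a)** If $u\in V_i$ and some path $\pi v$ is profitable, player $i$ moves to $v$. We say that $\pi v$ is *completed*, and we reset $\pi$ to $v$. By (P2) and the definition of levels, $\ell\le z_i(hv)\le z_i(h)$, so the invariant holds.
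* **(b)** If $u\in V_i$ and no such path exists, player $i$ moves to a used successor $v$ that maximizes $z_j(hv)$. Then $z_i(hv)=z_i(h)$ and $z_j(hv)\ge z_j(h)$.
* **(c)** If $u\in V_j$, player $j$ follows the SPE, and $z_j(hv)=z_j(h)$.

In case (c), we claim that $z_i(hv)\ge\ell$. Otherwise, since $z_i(h)\ge\ell$, another used successor $v'$ has $z_i(hv')>\ell$. By Corollary 1(1), both $(v,z(hv))$ and $(v',z(hv'))$ label nodes of plans with at most $N$ nodes. They are the children of a split of player $j$ labelled $(u,p)$, where $p_i=\ell$ and $p_j=z_j(h)$. The vertices of $\pi$ accept $p$, because $\lambda$ takes no value in $(\ell,\ell^+)$ on $V_i$. So $\pi$ and that split form a small lottery proposal with no profitable challenge, a contradiction.

Suppose now that case (b) or (c) occurs, and that the deviation is not abandoned. The vertices of $\pi$ that belong to player $i$ require at most $\ell$, and $z_j$ has not decreased. Thus all the vertices of $\pi$ accept $z(hv)$, and so does $v$. If $v$ is not on $\pi$, we append it.

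If $v$ is on $\pi$, a simple cycle is closed, and that cycle has positive cost. Otherwise, Corollary 1(2) at $hv$ would give a small loop proposal with path $\pi$ and no profitable challenge. We erase the cycle, so that $\pi$ becomes its prefix ending in $v$. In every case, the invariant is preserved.

Consider a play on which the deviation is never abandoned. At any time, the edges played since $h_0$ are partitioned into erased cycles, completed paths, and the current path $\pi$. Each piece has at most $|V|$ edges. Each erased cycle has cost at least $\gamma_0$, a positive lower bound on the costs of the finitely many simple cycles of positive cost. The completed paths have cost at least $\gamma$ each, up to differences of values of $f$ that telescope. Hence
$$\mu_i\ge\ell+\eta,\qquad\text{where }\eta=\min(\gamma,\gamma_0)/|V|\text{ does not depend on }\delta.$$

Finally, $z_i-\ell$, stopped when the deviation is abandoned, is a nonnegative supermartingale starting below $\delta$. The probability of abandoning is therefore at most $\delta/(\ell^+-\ell)$. Since all payoffs are at least $-R$, the deviation yields at least
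$$\ell+\eta-(\ell+\eta+R)\,\frac{\delta}{\ell^+-\ell}.$$
For small $\delta$, this exceeds $\ell+\delta>z_i(h_0)$, which contradicts subgame perfection. ∎

## 6 Algorithm and complexity

**Subgame-perfect equilibria.** As in [3], the witnesses form a finite union of polyhedra with small coefficients. The algorithm guesses one of those polyhedra.

**Theorem 4.** *The SPE threshold problem for two-player mean-payoff games is in* **NP**.

*Proof.* By Theorem 3, it suffices to look for a witness with polynomially many nodes. We guess its combinatorial part:

* the nodes of a proper plan, with their vertices and kinds, including a distinguished node with vertex $v_0$, and the simple path and the children of each split;
* for each leaf with vertex $v$, a strongly connected set $C$ and a simple path from $v$ to $C$;
* the path, the kind and the node of each proposal, and the closing edge of each loop proposal;
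* for each proposal against $i$ from $w$, and each edge $\pi_tv$ with $\pi_t\in V_i$, a choice between the constraint $\ell_i(v)<\ell_i(w)$ and the corresponding inequality (1).

The last choice loses nothing, since $\ell_i(v)\le\ell_i(\pi_t)\le\ell_i(w)$ in every witness.

The unknowns are the levels, the potentials, and the points of the nodes. For a leaf with point $p$, we require that $p\in D(C)$, and that the vertices of $C$ and of the guessed path accept $p$. For a suitable guess, this holds if and only if $p\in L(v)$. By Lemma 1, it is a linear condition, with two circulations as additional unknowns.

All the other conditions of Definitions 6, 8 and 9, and the thresholds, are linear equalities or inequalities, some of them strict. The resulting system has polynomial size. Its feasibility is decided in polynomial time by linear programming, maximizing a common slack in the strict inequalities. ∎

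Dropping the thresholds shows that the existence of a randomized SPE in a two-player game is also in **NP**.

**Nash equilibria.** For NEs, the requirement is known in advance, and nothing has to be guessed.

**Theorem 5.** *The NE threshold problem for two-player mean-payoff games is equivalent, under polynomial-time Turing reductions, to solving zero-sum mean-payoff games. In particular, it is in* $\mathbf{NP}\cap\mathbf{coNP}$.

*Proof.* Let $\ell_i(v)$ be the value at $v$ of the zero-sum game in which player $i$ maximizes $\mu_i$. This is a system of levels. Let $\lambda$ be its requirement.

Every NE is $\lambda$-consistent from $v_0$, by (P2) and because a player can switch to an optimal strategy at any history.

Conversely, let $(v_0,p)$ label a node of a plan. Make the plan proper and execute it. Answer the first refusal, by player $i$ to a vertex $w$, with a strategy of player $j$ that ensures $\mu_i\le\ell_i(w)$. The supermartingale argument of Theorem 3 shows that this is an NE with payoff $p$.

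The algorithm computes $\lambda$ with the oracle. By linear programming, it then computes the smallest grid containing $\bar x$ and $\bar y$. Next, it computes the greatest set $\mathcal N\subseteq V\times X_1\times X_2$ each element of which labels a split whose children are leaves or are labelled in $\mathcal N$.

This is done by deleting, one at a time, the elements that fail the condition. Each test takes polynomial time. It involves reachability in the graph and, by Lemma 3, linear programs asking whether a tile meets an open horizontal or vertical half-line.

The algorithm accepts if $L(v_0)$ meets the rectangle $[\bar x,\bar y]$, or if $(v_0,g)\in\mathcal N$ for some $g$ in that rectangle. In both cases, a plan gives a suitable NE.

Conversely, consider an NE with payoff in the rectangle, and round that payoff down to a grid point $g$. Then $\mathrm{cell}(v_0,g)$ is included in the rectangle. If the pair $(v_0,g)$ is settled, the first condition holds. Otherwise, the second holds, since $\mathcal U\subseteq\mathcal N$ by Theorem 2.

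For the reduction in the other direction, take $r_2=-r_1$. The only NE payoff is then $(\ell_1(v_0),-\ell_1(v_0))$, so the threshold problem compares the value with any given number. ∎

Combined with the algorithm for zero-sum games announced in [11], Theorem 5 gives a quasipolynomial-time algorithm. None of our proofs depends on that preprint.

## A Proof of Theorem 1

**Theorem 1.** *The NE threshold problem is undecidable for three players. The SPE threshold problem is undecidable for four players.*

We reduce from a problem about equations over sets of reals. In the game, players 1 and 2 force each other's probabilities, and the payoff of player 3 carries an element of a set.

**Equations over sets.** Let $\beta=64$. A *system* has finitely many variables, which range over bounded subsets of $\mathbb R$. Each variable $X$ has one equation. It is either $X=\{e\}$, for a rational *constant* $e$, or
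$$X=\bigcup_{k}\left(\frac{Y^+_{k,1}+Y^-_{k,1}}{\beta}\ \cap\ \frac{Y^+_{k,-1}+Y^-_{k,-1}}{\beta}\right).$$
Here the union is finite and nonempty, the $Y^\pm_{k,d}$ are variables, and sums of sets are taken elementwise.

Call a family of bounded sets a *subsolution* if each set is included in the right-hand side of its equation. Since $2/\beta<1$, no element of a subsolution exceeds the largest constant in absolute value. Hence there is a greatest bounded solution $(X^*)_X$, and it contains every subsolution.

**Lemma 5.** *Given a system, a variable $X$ and a rational $t$, it is undecidable whether $t\in X^*$.*

*Proof.* A single term $(Y+Z)/\beta$ is obtained by intersecting it with itself, and $Y/\beta$ by taking $Z=\{0\}$. With auxiliary variables, we can thus write $G=\{e\}\cup G/\beta^4$. Its greatest bounded solution is
$$\mathrm{Geo}(e)=\{e\beta^{-4n}\mid n\in\mathbb N\}\cup\{0\}.$$
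If each of $A$ and $B$ is such a set or a singleton, then so are $\beta A$ and $\beta B$. Thus $A+B=(\beta A+\beta B)/\beta$ is available both as a term and as a variable.

Consider a two-counter machine. Encode the counter values $(a,b)$ by $t(a,b)=\beta^{-4a-2}+\beta^{-4b-4}$, and let $F=\mathrm{Geo}(\beta^{-2})+\mathrm{Geo}(\beta^{-4})$.

A transition $\theta$ adds $\delta_1,\delta_2\in\{-1,0,1\}$ to the counters. It imposes on each counter one of the conditions $=0$, $\ge1$ or $\ge0$, with $\ge 1$ for a decrement. Let $S_\theta=A_\theta+B_\theta$, where
$$A_\theta=\{\beta^{-4a-1}-\beta^{-4(a+\delta_1)-2}\mid a\text{ allowed}\},\qquad B_\theta=\{\beta^{-4b-3}-\beta^{-4(b+\delta_2)-4}\mid b\text{ allowed}\},$$
and where $0$ is added to each of these two sets when it is infinite. Each of them is a singleton or a set $\mathrm{Geo}(e)$.

For each control state $q$, we write
$$X_q=\bigcup_{\theta:\,q\to q'}\left(\frac{S_\theta+X_{q'}}{\beta}\cap F\right).$$
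For a state without transitions, we use instead the intersection of two distinct singletons. We claim that $t(a,b)\in X_q^*$ if and only if the machine has an infinite run from $(q,a,b)$. The lemma then follows from [10].

The codes of the configurations that have an infinite run, together with the greatest solutions for the auxiliary variables, form a subsolution. This proves one implication.

Conversely, let $t(a,b)\in X_q^*$. Then $\beta t(a,b)-s-t'=0$ for some transition $\theta:q\to q'$, some $s\in S_\theta$, and some $t'\in X^*_{q'}\subseteq F$. The left-hand side is a finite sum of signed powers $\beta^{-n}$, with at most one positive and one negative term for each residue of $n$ modulo $4$. It vanishes only if those terms cancel in pairs.

The residues $1$ and $3$ show that $s$ is the element of $S_\theta$ indexed by $(a,b)$, so that $\theta$ is enabled. The residues $2$ and $0$ then give $t'=t(a+\delta_1,b+\delta_2)$. Repeating the argument builds an infinite run. ∎

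Multiplying $t$ and all the constants by a common factor, we may assume that they lie in $[-1,1]$. We may also assume that the equation of $X$ is not a constant.

**The arena.** Let $M=1000$. Every edge other than the loop of a terminal gives the reward $-M$ to the three players. The *height* of a payoff vector is the sum of its three coordinates. Each non-terminal vertex has a *position* in $\mathbb Z^2$.

For each variable $X$, there is a vertex $[X]$. If $X=\{e\}$, it is a terminal with payoff $(0,0,e)$. Otherwise, it has one successor $[X,k]$ for each index $k$. The vertices $[X]$ and $[X,k]$ then belong to player 3, and have position $(0,0)$.

The vertex $[X,k]$ has two successors, one for each $d\in\{1,-1\}$. Each is the vertex $s_1$ of a fresh copy of the following gadget, in which $Y^\pm$ stands for $Y^\pm_{k,d}$.

| Vertex | Owner | Position | Successors |
|---|---|---|---|
| $s_1$ | 2 | $(d,\ d)$ | an exit, and $s_2$ |
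| $s_2$ | 1 | $(d+100,\ d)$ | $s_3^+$ and $s_3^-$ |
| $s_3^\pm$ | 2 | $(d+100,\ d\pm100)$ | an exit, and $s_4^\pm$ |
| $s_4^\pm$ | 1 | $(d+300,\ d\pm100)$ | an exit, and $s_5^\pm$ |
| $s_5^\pm$ | 2 | $(d+300,\ 300)$ | an exit, and $s_6^\pm$ |
| $s_6^\pm$ | 1 | $(0,\ 300)$ | an exit, and $[Y^\pm]$ |

Exits are terminals. Consider a vertex at position $P$ whose other successor is at position $P'$, where $[Y^\pm]$ counts as $(0,0)$. Its exit gives the payoffs $2P-P'$ to players 1 and 2. The payoff of player 3 is chosen so that the exits of $s_4^\pm$ have height $16d$, and all the other exits have height $0$.

The *demands* of a vertex at position $(a,b)$ are
$$z_1\ge a,\qquad z_2\ge b,\qquad z_3\ge-a-b-9.$$
All payoffs of terminals and all bounds in demands lie strictly between $-M$ and $M$.

A profile is *obedient* if two conditions hold at every history on its path that ends in a non-terminal vertex. First, the three demands are met. Second, the owner's expected payoff is the same after all used successors.

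**Lemma 6.** *There is an obedient profile from $[X]$ with payoff $(0,0,t)$ if and only if $t\in X^*$.*

*Proof.* Let $t\in X^*$. At $[X]$, player 3 selects an index $k$ such that, for both values of $d$, we have $t=(t^++t^-)/\beta$ for some $t^\pm\in(Y^\pm_{k,d})^*$. All the other choices are fair coin tosses. From $[Y^\pm]$, the players continue in the same way with $t^\pm$. We call this profile *canonical*. It reaches a terminal almost surely.

Assign to each vertex its position as the payoffs of players 1 and 2, and assign the following heights.

| Vertex | $[Y^\pm]$ | $s_6^\pm$ | $s_5^\pm$ | $s_4^\pm$ | $s_3^\pm$ | $s_2$ | $s_1$ | $[X,k]$ and $[X]$ |
|---|---|---|---|---|---|---|---|---|
| Height | $t^\pm$ | $t^\pm/2$ | $t^\pm/4$ | $8d+t^\pm/8$ | $4d+t^\pm/16$ | $4d+2t$ | $2d+t$ | $t$ |

These vectors are bounded and satisfy the averaging equations, so they are the expected payoffs. They meet the demands. Every owner is indifferent among the used successors; in particular, $z_3=t$ at both copies of $s_1$. So the canonical profile is obedient.

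Conversely, consider an obedient profile with payoff $(0,0,t)$, and histories on its path. Every play has height at most $16$. Therefore, at a vertex with position $(a,b)$, the demands imply
$$(z_1,z_2)\in[a,a+25]\times[b,b+25].\tag{2}$$

At each vertex of a gadget, the two successors lie on opposite sides of its position, at distance at least $100$. By (2), both are used. The owner is thus indifferent between them. When one of them is an exit, this fixes the owner's payoff. We obtain the following exact values:

* $z_2=d$ at $s_1$ and $s_2$;
* $z_2=d\pm100$ at $s_3^\pm$ and $s_4^\pm$;
* $z_1=d+300$ at $s_4^\pm$ and $s_5^\pm$;
* $z_2=300$ at $s_5^\pm$ and $s_6^\pm$;
* $z_1=0$ at $s_6^\pm$ and $[Y^\pm]$.

At $s_1$, we have $z_1\ge d=z_2$. By averaging, $z_1\ge z_2$ at the vertices $[X,k]$ and $[X]$. Every visit to a vertex $[X]$ has $z_1=0$ and $z_2\ge0$, so it has $z_1=z_2=0$. The same holds at each used successor $[X,k]$, since both coordinates are nonnegative there.

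Hence the two gadgets of $[X,k]$ are each entered with probability $1/2$, and with $z_1=z_2=d$. Since player 3 is indifferent, both are entered with the value of $z_3$ that holds at $[X]$. Call that value $\tau$.

Inside a gadget, let $\xi$ be the value of $z_1$ at $s_2$. It is also the value of $z_1$ at $s_3^+$ and $s_3^-$. The exits of $s_1$ and $s_3^\pm$ all give $d-100$ to player 1. The probability of going from $s_1$ to $s_4^+$, and likewise to $s_4^-$, is therefore
$$\frac{100}{\xi-d+100}\cdot\frac12\cdot\frac{\xi-d+100}{400}=\frac18,$$
whatever $\xi$ is.

At $s_4^\pm$, $s_5^\pm$, $s_6^\pm$ and $[Y^\pm]$, the pair $(z_1,z_2)$ equals the position. The three remaining lotteries on each branch are thus fair. Let $t^\pm$ be the value of $z_3$ at $[Y^\pm]$. Computing the height at $s_1$ gives
$$2d+\tau=\frac18\left(8d+\frac{t^+}{8}\right)+\frac18\left(8d+\frac{t^-}{8}\right),$$
that is, $\tau=(t^++t^-)/\beta$.

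For each variable $Y$, collect the values of $z_3$ at the histories on the path that end in $[Y]$. We have shown that these sets form a subsolution. Hence $t\in X^*$. ∎

It remains to enforce the demands. In front of each non-terminal vertex of the arena, we insert a chain of three *guards*, owned by players 1, 2 and 3 in that order. Edges into that vertex now lead to its first guard. The game starts at the first guard of $[X]$. The *bound* of a guard is the number in its owner's demand.

**Nash equilibria with three players.** Add a terminal, the *sink*, that gives $-M$ to everyone. Add an edge to it from every guard and from every non-terminal vertex of the arena.

A guard of player $i$ with bound $b$ also has an edge to a *side vertex*, owned by another player, who chooses between two terminals:

* the *prize* gives $M$ to player $i$, and $-2M$ to the others;
* the *threat* gives $b$ to player $i$, and $-3M$ to the others.

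We claim that an NE with payoff $(0,0,t)$ exists if and only if $t\in X^*$.

Consider such an NE, and assume that player $i$ uses a side vertex after a history $h$ on the path. The owner of the side vertex chooses the prize, so $z_i(h)=M$ by (P2). Let $h'$ be the shortest prefix of $h$ such that all the vertices from $\mathrm{last}(h')$ to $\mathrm{last}(h)$ belong to player $i$. By (P2) again, $z_i(h')=M$.

Only the prizes of player $i$ give that player as much as $M$, so the other players expect $-2M$ at $h'$. In particular, $h'$ is not the initial history. The owner of the preceding vertex then uses a move worth $-2M$, although the sink gives $-M$. This contradicts (P2).

So no side vertex is used. Each guard can secure its bound, which exceeds $-M$, so no guard uses the sink either. The chains are therefore traversed with probability $1$, and all the demands are met. In turn, the vertices of the arena do not use the sink. The NE induces an obedient profile, and $t\in X^*$ by Lemma 6.

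Conversely, let $t\in X^*$, and let the players follow the canonical profile. A move to a side vertex is answered by the threat. If player 3 selects an unprescribed vertex $[Y,k]$, player 1 goes to the sink at the next guard.

A move that the profile does not use gives its author either $-M$ or a bound, hence at most their current expected payoff. Moves that it uses leave their author indifferent, and a play that reaches no terminal gives $-M$. Under any unilateral deviation, the deviator's announced payoff is thus a bounded supermartingale whose limit is at least the actual payoff. So the profile is an NE.

**Subgame-perfect equilibria with four players.** We now use neither the sink nor side vertices. Instead, a guard of player $i$ with bound $b$ has an edge to a terminal, its *escape*. The escape gives $b$ to player $i$, and $-M$ to the other two of the players 1, 2, 3. A fourth player owns no non-terminal vertex, and gets $-1$ at the escapes and $0$ in every other play.

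We claim that an SPE with payoff $(0,0,t,0)$ exists if and only if $t\in X^*$.

In such an SPE, no escape is used on the path, because of player 4's payoff. Each guard can secure its bound, so the SPE induces an obedient profile, and $t\in X^*$.

For the converse, we first define a pure *default* profile. Every guard of player 1 escapes. Given this, the choices at each arena vertex, and at its guards of players 3 and 2, are defined by backward induction.

The default outcome from an arena vertex is an escape, an exit of that vertex, or a constant terminal following $s_6^\pm$. Each of these violates one of the demands of that vertex: an escape gives $-M$ to two players, and the others have height at most $16$ and violate (2). Consequently, if the guard of player 1 continued, either a later guard would escape or the outcome would violate the demand of player 1. In both cases, escaping is optimal.

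Thus, no one-step deviation from the default profile is profitable. Since the plays that reach no terminal are worst for players 1, 2 and 3, the default profile is subgame-perfect from every vertex.

Now let $t\in X^*$. The players follow the canonical profile, and switch to the default profile if player 3 selects an unprescribed vertex $[Y,k]$. That move gives $-M$ to player 3. An escape gives its author at most their current expected payoff, and all the other moves leave their author indifferent. The supermartingale argument above applies after every history that precedes a switch, and the default profile is subgame-perfect after it. So this profile is an SPE, with payoff $(0,0,t,0)$.

By Lemma 5, both problems are undecidable. Adding players who own no vertex extends the results to any larger number of players. ∎
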